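\documentclass[onecolumn,amsmath,amssymb,nofootinbib,pre]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{An exact criterion for nonphysical instabilities in non-affine geometrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At fixed energy, the trajectories of a natural Hamiltonian system are geodesics of the Jacobi metric, whose arc length is not proportional to time. Whether the spread of these geodesics has the Lyapunov exponent $\lambda$ of the tangent dynamics has been disputed, mostly on numerical grounds. We answer this question for every geodesic of a compact regular energy surface, with any number $N\ge2$ of degrees of freedom. The length of the normal spread always has exponent $\lambda$. Its phase-space norm has an exponent between $\lambda+\beta$ and $\lambda+2\beta$ whenever $\lambda$ is a true limit, where $\beta$ is the exponential rate at which the speed approaches zero. Both bounds are attained. We prove that $\beta=0$ almost everywhere, and that the stable trajectories with $\beta>0$ form a set of Hausdorff dimension at most $N$. Incommensurate harmonic oscillators reach this dimension for every positive value of the false exponent.
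\end{abstract}

\maketitle

\section{Two measures of stability}

\subsection{Exponents of the tangent dynamics}

Consider a system of $N\ge2$ degrees of freedom with a smooth Hamiltonian $H=\frac12a^{ij}(q)p_ip_j+V(q)$. Dot products and the norm $|\cdot|$ refer to the inertia metric $a$. Vectors along a trajectory are written in an orthonormal frame that is parallel for $a$. We denote the velocity by $v$ and the speed by $w=|v|$, so the kinetic energy is $T=w^2/2=E-V$.

The equal-time separation $\xi\equiv\xi_T$ of neighboring trajectories obeys
\begin{equation}
\ddot\xi+A(t)\xi=0,\label{TD}
\end{equation}
where the symmetric matrix $A$ is the Hessian of $V$ plus the curvature term of $a$. One solution is $v$ itself. The neighbor has the same energy when the conserved quantity
\begin{equation}
\Delta E=v\cdot\dot\xi-\dot v\cdot\xi\label{dE}
\end{equation}
vanishes. By a \emph{variation} we mean a solution of Eq.~(\ref{TD}) with $\Delta E=0$ that is not a constant multiple of $v$. We separate its displacement along the phase-space velocity $X=(v,\dot v)$ by writing
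\begin{equation}
(\xi,\dot\xi)=cX+(x,y),\qquad (x,y)\perp X,\qquad \ell=\sqrt{|x|^2+|y|^2}.
\end{equation}
Its Lyapunov exponent is
\begin{equation}
\lambda=\chi[\ell],\qquad\text{where}\quad \chi[f]\equiv\limsup_{t\to\infty}\frac1t\ln f(t).
\end{equation}

We call a trajectory \emph{tempered} if it exists and has $w>0$ for all $t\ge0$, and
\begin{equation}
\ln(1+|A|)=o(t),\qquad \ln|X|=o(t).\label{temp}
\end{equation}
The speed may come arbitrarily close to zero. Conditions (\ref{temp}) are automatic on an energy surface that is compact and \emph{regular}, i.e., free of equilibria. They also hold for self-gravitating particles whose mutual distances stay between $e^{-o(t)}$ and $e^{o(t)}$, since Euler's identity then bounds $|\nabla V|$ from below.

No instability is lost by discarding $c$. If $\mathcal L$ is the matrix of Eq.~(\ref{TD}) in first-order form, differentiating $(x,y)\cdot X=0$ gives $\dot c=(x,y)\cdot(\mathcal L+\mathcal L^{\top})X/|X|^2$. On a tempered trajectory, therefore,
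\begin{equation}
\lambda\le\chi\big[\,|(\xi,\dot\xi)|\,\big]\le\max(\lambda,0).\label{full}
\end{equation}

\subsection{Exponents of the geodesic spread}

A trajectory with $w>0$ is a geodesic of the Jacobi metric $g=2(E-V)a$. The norm of this metric is $\|\cdot\|=w|\cdot|$, and its arc length is $ds=w^2dt$. It degenerates on the Hill boundary $V=E$. The separation $\xi_G$ of geodesics at equal arc length solves the Jacobi--Levi-Civita (JLC) equation
\begin{equation}
\frac{D^2\xi_G}{ds^2}+R\Big(\xi_G,\frac{dq}{ds}\Big)\frac{dq}{ds}=0.\label{JLC}
\end{equation}
Since $g$ degenerates, the choice of norm matters. We distinguish
\begin{equation}
\lambda_J=\chi\big[\|\xi_G\|\big],\qquad
\lambda_a=\chi\big[|\xi_G|\big],\qquad
\lambda_S=\chi[S],\quad S^2=\|\xi_G\|^2+\Big\|\frac{D\xi_G}{ds}\Big\|^2.
\end{equation}
These use the Jacobi length, the ordinary length, and the phase-space (Sasaki) norm, which is the standard one for a geodesic flow. All exponents are taken per unit time. Section~\ref{rare} gives the conversion to arc length.

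\subsection{Earlier comparisons}

Cerruti-Sola, Franzosi and Pettini \cite{CFP}, and Yamaguchi and Iwai \cite{YI}, found numerically that geometrical and dynamical exponents agree. Cuervo-Reyes and Movassagh \cite{CM} showed that the two descriptions coincide for affine parametrizations, such as Eisenhart's. For the Jacobi metric they obtained agreement when $T$ is constant. They argued that otherwise the spread is ill-defined, and that fluctuations of $T$ give positive exponents even for harmonic oscillators. They also asked what happens for other non-affine parametrizations.

Di Cairano, Gori and Pettini \cite{DGP} integrated the JLC equation for two and three identical oscillators in a parallel frame. They found no instability, and attributed the earlier one to numerical error. More recently, Salasnich and Sattin \cite{SS} observed that along chaotic orbits the spread grows in jumps near the Hill boundary.

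On the analytical side, Eqs.~(\ref{TD}) and (\ref{JLC}) were compared in Refs.~\cite{AGMT,GH}, and geodesics near the Hill boundary were studied in Ref.~\cite{Mont}. The closest rigorous result on exponents is due to Gelfert and Motter \cite{GM}, following Ref.~\cite{Motter}. They showed that a time change divides the exponents by its mean rate, at points that are Lyapunov regular for both flows and have a simple exponent along the flow. They measure both flows in the same metric. Their theorem thus leaves open the effect of the degeneracy of $g$, as well as the behavior of integrable and of non-regular trajectories.

We show that the comparison is governed by the number
\begin{equation}
\beta=\chi[1/w]=\tfrac12\chi[1/T]\in[0,\infty],
\end{equation}
and not by the size of the fluctuations of $T$. In Section~\ref{relation} we prove that $\lambda_J=\lambda$ for the normal spread along every tempered trajectory, and we obtain an exact formula for $\lambda_S$. In Section~\ref{rare} we bound the set where $\beta>0$, and we treat other parametrizations. Section~\ref{twodim} gives a two-dimensional example in which the exponent is tripled. Section~\ref{harm} shows with harmonic oscillators that our bounds are optimal. Section~\ref{concl} contains the conclusions.

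\section{From $\xi_T$ to $\xi_G$, and back}\label{relation}

\subsection{Solution of the JLC equation}

Let a variation $\xi$ be generated by a family of trajectories of energy $E$. Parametrize each of them by $d\sigma=\rho(q,v)\,dt$, with $\rho>0$ and $\sigma=0$ at $t=0$. By the chain rule, the separation at equal $\sigma$ is (cf.\ Proposition 1 of Ref.~\cite{GM})
\begin{equation}
\xi_\rho=\xi+v\,\Delta t,\qquad \Delta t=-\frac1\rho\int_0^t\Delta\rho\,dt',\label{clock}
\end{equation}
where $\Delta\rho$ is the differential of $\rho$ applied to $(\xi,\dot\xi)$. The first lemma is an elementary consequence.

\begin{lemma}\label{sol}
Every solution of Eq.~(\ref{JLC}) is the sum of a longitudinal part $(c_0+c_1s)v/w^2$, with constant $c_0,c_1$, and a normal part. The nonzero normal parts are exactly the fields
\begin{equation}
\xi_G=\xi-\frac{v\cdot\xi}{w^2}\,v,\label{xiG}
\end{equation}
with $\xi$ a variation. They satisfy
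\begin{equation}
\|\xi_G\|=|v\wedge\xi|,\qquad \Big\|\frac{D\xi_G}{ds}\Big\|=\frac{|G|}{w^3},\label{norms}
\end{equation}
where
\begin{equation}
G=(v\cdot\dot v)\,\xi-(v\cdot\xi)\,\dot v+w^2\dot\xi-(v\cdot\dot\xi)\,v.\label{G}
\end{equation}
\end{lemma}

\begin{pf}
The longitudinal fields solve Eq.~(\ref{JLC}) because $v/w^2=dq/ds$. For $\rho=w^2$, Eq.~(\ref{clock}) is the derivative of a family of geodesics, so it also solves Eq.~(\ref{JLC}). Here $\Delta\rho=2v\cdot\dot\xi=d(v\cdot\xi)/dt$, because $\Delta E=0$. Hence Eq.~(\ref{clock}) equals Eq.~(\ref{xiG}) plus a constant multiple of $v/w^2$.

If Eq.~(\ref{xiG}) vanishes identically, then $\xi=f(t)v$, and $\Delta E=\dot fw^2$ forces $f$ to be constant. The solutions with $\Delta E=0$ form a space of dimension $2N-1$. They therefore give $2N-2$ independent normal solutions, which completes the count of $2N$.

The first identity in Eq.~(\ref{norms}) is immediate. For the second, let $\Pi$ be the projector orthogonal to $v$. The covariant derivative of a normal field along a geodesic is normal. The connection of $g=w^2a$ then gives
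\[
\frac{D\xi_G}{dt}=\Pi\Big(\dot\xi_G+\frac{\dot w}{w}\xi_G\Big)
=\Pi\Big(\dot\xi-\frac{v\cdot\xi}{w^2}\dot v+\frac{v\cdot\dot v}{w^2}\xi\Big)=\frac{G}{w^2}.
\]
Now use $ds=w^2dt$ and $\|\cdot\|=w|\cdot|$.
\end{pf}

The spread is thus well defined. The argument to the contrary in Ref.~\cite{CM} expresses equality of energies as $v\cdot\dot\xi_G-\dot v\cdot\xi_G=0$. That form applies to separations at equal time. By Eq.~(\ref{clock}), its left side is actually $w^2\,d(\Delta t)/dt$.

The two parts in Lemma~\ref{sol} are orthogonal in all three norms, so they can be studied separately. Unless stated otherwise, $\xi_G$ is the normal spread (\ref{xiG}). Both $v\wedge\xi$ and $G$ vanish for $\xi=v$, so we may replace $(\xi,\dot\xi)$ by $(x,y)$ in them. This yields
\begin{equation}
\|\xi_G\|\le w|x|,\qquad \Big\|\frac{D\xi_G}{ds}\Big\|\le\frac{2|\dot v||x|}{w^2}+\frac{|y|}{w}.\label{upper}
\end{equation}

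\subsection{The length of the spread}

The area $|v\wedge\xi|$ can vanish at a given instant, so Eq.~(\ref{upper}) cannot be reversed pointwise. Three instants suffice, with constants that depend neither on $N$ nor on the distance to the Hill boundary.

\begin{theorem}\label{length}
Let $\mathcal A_\tau=|(v,\tau\dot v)\wedge(\xi,\tau\dot\xi)|$. If $\tau^2|A|\le1/25$ on $[t-\tau,t+\tau]$, then
\begin{equation}
\tfrac14\,\mathcal A_\tau(t)\le\max_{j=0,\pm1}\|\xi_G(t+j\tau)\|\le3\,\mathcal A_\tau(t).\label{three}
\end{equation}
For every variation of every tempered trajectory,
\[
\lambda_J=\lambda_a=\lambda .
\]
The exponent of $\|\xi_G\|+\|D\xi_G/dt\|$ is also $\lambda$.
\end{theorem}

\begin{pf}
Shift and rescale time so that the interval is $|u|\le1$ and $|A|\le1/25$. A change of basis in the plane spanned by the solutions $v$ and $\xi$ multiplies $|v\wedge\xi|$ and $\mathcal A_\tau$ by the same factor. It also preserves the vanishing of the antisymmetric form (\ref{dE}). We may therefore work with two solutions $\eta,\zeta$ whose initial data $(\eta_0,\eta_1)$ and $(\zeta_0,\zeta_1)$ are orthonormal and satisfy $\eta_0\cdot\zeta_1=\eta_1\cdot\zeta_0$. Then $\mathcal A_\tau=1$.

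Consider the polynomial
\[
P(u)=(\eta_0+u\eta_1)\wedge(\zeta_0+u\zeta_1).
\]
As is familiar from symplectic linear algebra, the conditions on the initial data say that $\eta_0+i\eta_1$ and $\zeta_0+i\zeta_1$ are orthonormal in $\mathbb C^N$. Hence $|P(i)|=1$.

Put $M=\max_{j=0,\pm1}|P(j)|$ and $P_\pm=[P(1)\pm P(-1)]/2$. Then $|P_+|^2+|P_-|^2\le M^2$. Since $P$ is quadratic, $P(i)=2P(0)-P_++iP_-$. It follows that
\[
1=|2P(0)-P_+|^2+|P_-|^2\le4M^2+4M^2+M^2,
\]
so $M\ge1/3$.

Integrating Eq.~(\ref{TD}) twice gives $|\eta(u)-\eta_0-u\eta_1|\le\sup|\eta|/50$. As $|\eta_0+u\eta_1|\le\sqrt2$, we get $\sup|\eta|\le m\equiv50\sqrt2/49$. The same holds for $\zeta$. Thus
\[
|\eta\wedge\zeta|\le m^2<3,\qquad |\eta\wedge\zeta-P|\le\frac{m^2}{25}=\frac{200}{2401}<\frac1{12}.
\]
This proves Eq.~(\ref{three}).

On a tempered trajectory we can choose $\tau=\tau(t)\le1$ with $\ln\tau=o(t)$. Then $\mathcal A_\tau\ge\tau^2|X|\ell$, and Eq.~(\ref{three}) gives $\lambda\le\lambda_J$. Conversely, $\|\xi_G\|\le|X||\xi_G|$ and $|\xi_G|\le\ell$ give $\lambda_J\le\lambda_a\le\lambda$. Finally, $\|D\xi_G/dt\|\le3|X|\ell$ by Eq.~(\ref{upper}).
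\end{pf}

\subsection{The phase-space norm}

The second bound in Eq.~(\ref{upper}) diverges as $w\to0$. We now show that every variation reaches it, up to a constant, at every close approach to the Hill boundary. The proof compares the motion with free fall, which is the usual local model there \cite{Mont}.

\begin{lemma}\label{peak}
There is an absolute constant $\epsilon\in(0,1)$ with the following property. Evaluate $x,y,w$ and $F=|\dot v|>0$ at a time $t$, and put $h=w/(\epsilon F)$. If $h\le1$, and $h^2|A|\le\epsilon$ on $[t-h,t+h]$, then
\[
\max_\pm\Big\|\frac{D\xi_G}{ds}(t\pm h)\Big\|\ge\frac{\epsilon^2}{4}\Big(\frac{F|x|}{w^2}+\frac{|y|}{w}\Big).
\]
\end{lemma}

\begin{pf}
Subtract a constant multiple of $v$ from $\xi$, so that $(\xi,\dot\xi)=(x,y)$ at time $t$. Let $n^2=|x|^2+h^2|y|^2$, and define
\[
\tilde v(u)=\frac{v(t+hu)}{hF},\qquad \tilde\xi(u)=\frac{\xi(t+hu)}{n}.
\]
Then $|\tilde v(0)|=\epsilon$, and $f=\tilde v'(0)$ is a unit vector. The data $x_0=\tilde\xi(0)$ and $x_1=\tilde\xi'(0)$ satisfy $|x_0|^2+|x_1|^2=1$. The conditions $\Delta E=0$ and $(x,y)\perp X$ become
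\[
f\cdot x_0=\tilde v(0)\cdot x_1,\qquad f\cdot x_1=-h^2\,\tilde v(0)\cdot x_0 .
\]
Both products are therefore at most $\epsilon$ in modulus.

For $|u|\le1$, Eq.~(\ref{TD}) gives $\tilde v=uf+O(\epsilon)$ and $\tilde\xi=x_0+ux_1+O(\epsilon)$. The errors in the first derivatives are also $O(\epsilon)$, and all implied constants are absolute. Substitution in Eq.~(\ref{G}) gives
\[
\tilde G(\pm1)=\pm x_0+2x_1+O(\epsilon),\qquad |\tilde v(\pm1)|=1+O(\epsilon).
\]
The mean of the two numbers $|\pm x_0+2x_1|^2$ is at least $1$. For small $\epsilon$, one of the signs thus has $|\tilde G|/|\tilde v|^3\ge1/2$. In the original units, at the corresponding time $t\pm h$,
\[
\Big\|\frac{D\xi_G}{ds}\Big\|\ge\frac{n}{2h^2F}\ge\frac{|x|+h|y|}{4h^2F}=\frac{\epsilon^2F|x|}{4w^2}+\frac{\epsilon|y|}{4w}.
\]
\end{pf}

\begin{theorem}\label{main}
For every variation of every tempered trajectory,
\begin{equation}
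\lambda_S=\chi\Big[\frac{|x|}{w^2}+\frac{|y|}{w}\Big].\label{formula}
\end{equation}
If $\beta=0$, then $\lambda_S=\lambda$. If $t^{-1}\ln\ell$ converges to a finite limit $\lambda$, then
\begin{equation}
\lambda+\beta\le\lambda_S\le\lambda+2\beta,\label{bounds}
\end{equation}
and so $\lambda_S=\lambda$ if and only if $\beta=0$.
\end{theorem}

\begin{pf}
Call the right side of Eq.~(\ref{formula}) $\Lambda$. Both $w$ and $|\dot v|$ are at most $e^{o(t)}$, so Eq.~(\ref{upper}) gives $\lambda_S\le\Lambda$.

Choose times $t_n\to\infty$ that realize $\Lambda$. After passing to a subsequence, $-t_n^{-1}\ln w(t_n)$ tends to some $b\in[0,\infty]$. If $b=0$, then $\Lambda\le\lambda=\lambda_J\le\lambda_S$ by Theorem~\ref{length}. If $b>0$, then $|\dot v(t_n)|=e^{o(t_n)}$ by Eq.~(\ref{temp}), and $h$ is exponentially small in $t_n$. Lemma~\ref{peak} then applies for large $n$ and gives $\Lambda\le\lambda_S$.

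The other statements follow because the bracket in Eq.~(\ref{formula}) lies between $e^{-o(t)}\ell/w$ and $e^{o(t)}\ell/w^2$.
\end{pf}

\section{How rare the false instabilities are}\label{rare}

Let $\Sigma$ be a compact regular energy surface, of dimension $2N-1$, with flow $\phi^t$. Here $C$ denotes constants that may change from line to line. The function $\int_0^1w^2dt$ is continuous and positive on $\Sigma$. Hence every unit interval contains a time with $w\ge1/C$, and $t/C\le s\le Ct$ for $t\ge1$.

Exponents per unit arc length therefore have the same sign as ours. They are obtained by dividing ours by $2\langle T\rangle$ whenever this time average exists. It also follows that a longitudinal spread has
\begin{equation}
\lambda_J=\lambda_S=0,\qquad\lambda_a=\beta .\label{long}
\end{equation}
A similar correction along the flow direction was noted in Ref.~\cite{GM}.

We call a trajectory \emph{stable} if $|D\phi^t|=e^{o(t)}$ on the tangent space of $\Sigma$. The flow preserves the microcanonical volume, so the inverse of $D\phi^t$ then obeys the same estimate. Consequently $\ell=e^{o(t)}$ for every variation.

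\begin{theorem}\label{size}
The following statements hold for the trajectories in $\Sigma$ with $w>0$ for all $t\ge0$. These have full microcanonical measure.

(a) If $t^{-1}\ln S$ converges, its limit is $\lambda$.

(b) Almost every trajectory has $\beta=0$, and all its variations satisfy
\begin{equation}
\Big|\ln\frac S\ell\Big|\le\frac{2+o(1)}{N-1}\,\ln t.\label{log}
\end{equation}
For such a trajectory $s^{-1}\ln S\to\lambda/(2\langle T\rangle)$, for all $2N-2$ transverse exponents.

(c) On a stable trajectory, the largest values of $\lambda_J,\lambda_a,\lambda_S$ over all solutions of Eq.~(\ref{JLC}) are $0,\beta,2\beta$, respectively.

(d) The initial conditions of stable trajectories with $\beta>0$ form a set of Hausdorff dimension at most $N$.
\end{theorem}

\begin{pf}
(a) At a given time, subtract a multiple of $v$ from $\xi$ so that $v\cdot\xi=0$. Then $|\xi|=\|\xi_G\|/w$. Equations (\ref{dE}) and (\ref{G}) give $|\dot\xi|\le w\|D\xi_G/ds\|+2|\dot v|\,\|\xi_G\|/w^2$. Together with $\ell\le|\xi|+|\dot\xi|$ and Eq.~(\ref{upper}), this shows that
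\begin{equation}
w^2/C\le S/\ell\le C/w^2.\label{point}
\end{equation}
So $S$ and $\ell$ are comparable at some time in each unit interval. Since $\ell$ changes by a bounded factor in unit time, (a) follows.

(b) Let $Z=\{v=0\}\subset\Sigma$. If $Z$ is empty, $w$ is bounded below and the covering that follows is not needed. Otherwise $\nabla V\ne0$ on the Hill boundary, and $Z$ is a compact manifold of dimension $N-1$. Near $Z$, the surface $\Sigma$ is parametrized by $v$ and a point of that boundary. The distance to $Z$ is thus at most $Cw$.

Suppose that the trajectory of $z$ has $w<r\le1$ at some time in $[n,n+1]$. Then $\phi^nz$ is within $Cr$ of $\bigcup_{0\le u\le1}\phi^{-u}Z$, which is a Lipschitz image of $Z\times[0,1]$. Therefore
\begin{equation}
\phi^nz\in U_r,\quad\text{a fixed union of at most $Cr^{-N}$ balls of radius $Cr$}.\label{cover}
\end{equation}
The measure of $U_r$ is at most $Cr^{N-1}$. Letting $r\to0$ shows that almost no trajectory meets $Z$.

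Next take $r=(n\ln^2n)^{-1/(N-1)}$. Invariance of the measure and the Borel--Cantelli lemma give $w(t)\ge(t\ln^2t)^{-1/(N-1)}$ for large $t$, almost surely. Hence $\beta=0$, and Eq.~(\ref{point}) gives Eq.~(\ref{log}). The limits of $t^{-1}\ln\ell$ and $s/t$ exist almost everywhere by the theorems of Oseledets \cite{Os} and Birkhoff.

(c) Theorem~\ref{length} and Eq.~(\ref{long}) give the first two values. Equation (\ref{bounds}) gives $0\le\lambda_S\le2\beta$. If $\beta>0$, choose times $t_n$ that realize $\beta$, and unit vectors $u_n\perp\dot v(t_n)$. The data $(u_n,0)$ at time $t_n$ have $\Delta E=0$ and $|x|\ge1-w^2/|X|^2\to1$. Expand the corresponding solutions in a fixed basis of the solutions with $\Delta E=0$. By stability, the coefficients are at most $e^{o(t_n)}$. One basis element therefore has $|x(t_n)|\ge e^{-o(t_n)}$ along a subsequence. By Eq.~(\ref{formula}), it has $\lambda_S=2\beta$.

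(d) Fix $b>0$, $0<\delta<b/4$ and $M\ge1$. Let $\Omega$ be the set of points with $\beta>b$ and $|(D\phi^t)^{\pm1}|\le Me^{\delta t}$ for all $t\ge0$. Each $z\in\Omega$ satisfies Eq.~(\ref{cover}) with $r=e^{-bn}$ for infinitely many $n$.

Suppose that $z,z'\in\Omega$ have their $n$th images in the same ball of this cover. Let $e_j$ be the position of $\phi^jz'$ in normal coordinates centered at $\phi^jz$. As long as $e_j$ is small,
\[
e_{j-1}=L_je_j+O(|e_j|^2),\qquad L_j=D\phi^{-1}(\phi^jz),
\]
with a uniform error term. Any product of consecutive $L_j$ with $1\le j\le n$ has norm at most $K=M^2e^{2\delta n}$. Thus
\[
|e_j|\le K|e_n|+CK\sum_{i=j+1}^n|e_i|^2 .
\]
Since $nK^2|e_n|\le Cne^{(4\delta-b)n}\to0$, downward induction gives $|e_j|\le2K|e_n|$ for all $0\le j\le n$, once $n$ is large.

At stage $n$ we have obtained at most $Ce^{Nbn}$ sets of diameter at most $Ce^{-(b-2\delta)n}$. Every point of $\Omega$ is covered at infinitely many stages. The $p$th powers of all these diameters have a finite sum if $p>Nb/(b-2\delta)$. Hence $\dim\Omega\le Nb/(b-2\delta)$. Take the union over integers $M$, let $\delta\to0$, and take the union over $b=1,\frac12,\frac13,\dots$
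\end{pf}

Part (a) shows that a false instability consists of isolated spikes. It never takes the form of steady exponential growth.

We can now answer the question of Ref.~\cite{CM} about other non-affine parametrizations. For any $\rho$ in Eq.~(\ref{clock}), the component of $\xi_\rho$ orthogonal to $v$ is the field (\ref{xiG}). By Theorem~\ref{length}, \emph{its exponent is $\lambda$ for every parametrization}.

The longitudinal component is also controlled if $\rho$ has at most power-law singularities, i.e., if $\rho^{-1}+|d\rho|\le Cw^{-k}$ on $\Sigma\setminus Z$ for some $k>0$. Equations (\ref{full}) and (\ref{clock}) then give
\begin{equation}
\lambda\le\chi\big[|\xi_\rho|\big]\le\max(\lambda,0)+2k\beta .
\end{equation}
For all these parametrizations, a stable trajectory can have $\chi[|\xi_\rho|]>0$ only if it lies in the set of Theorem~\ref{size}(d).

\section{A two-dimensional example. Tripling of the exponent}\label{twodim}

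A periodic orbit that reaches the Hill boundary is called a brake orbit. The trajectories that converge to a hyperbolic brake orbit provide the simplest case of $\beta>0$.

\begin{theorem}
Let $N=2$, and let $\Gamma$ be a hyperbolic brake orbit with exponents $\pm\kappa$, $\kappa>0$. Every other trajectory in its stable manifold has $w>0$ at late times, and $\beta=\kappa$. Variations tangent to the stable manifold have $\lambda=-\kappa$ and $\lambda_S=\kappa$. All other variations have $\lambda=\kappa$ and $\lambda_S=3\kappa$.
\end{theorem}

\begin{pf}
Let $z$ be one of the finitely many points of $\Gamma$ with $v=0$. Near $z$, the surface $v\cdot\nabla V=0$ is a Poincar\'e section, and trajectories cross it at the local minima of $w$. Its tangent plane at $z$ is the plane of the variables $(x,y)$, both orthogonal to $\nabla V$.

Time reversal acts on this plane as $(x,y)\mapsto(x,-y)$. It conjugates the return map to its inverse, so it exchanges the stable and unstable lines. Neither line can therefore be a coordinate axis.

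The trajectory crosses the section at times $t_n$. The crossings approach $z$ along the stable line, at distances $e^{-\kappa t_n+o(t_n)}$. This line is not $y=0$, so $w(t_n)=e^{-\kappa t_n+o(t_n)}$. Away from such passages $w$ is bounded below at late times. Hence $\beta=\kappa$.

A variation tangent to the stable manifold has $\ell=e^{-\kappa t+o(t)}$, and its direction at $t_n$ tends to the stable line. Any other variation has $\ell=e^{\kappa t+o(t)}$, and its direction tends to the unstable line by the inclination lemma. Neither line is $x=0$, so $|x(t_n)|\ge\ell(t_n)/C$. Theorem~\ref{main} now gives $\lambda_S=\lambda+2\kappa$.
\end{pf}

The effect can be checked by hand. Take unit masses and
\[
V=\tfrac14(q_1^2-1)^2+\tfrac12q_2^2,\qquad q(t)=\big(\sqrt2\,\mathrm{sech}\,t,\ \sin t\big).
\]
Here $\kappa=1$, and the variation $\xi=(v_1,0)$ decays like $e^{-t}$. Its spread has $\|\xi_G\|=|v_1v_2|$ and $\|D\xi_G/ds\|=w^{-2}|d(v_1v_2)/dt|$. At the zeros of $v_2=\cos t$, the last quantity equals $1/|v_1|$, which grows like $e^{t}$.

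\section{Harmonic oscillators. False exponents {\em vs} frequency ratios}\label{harm}

Let $H=\frac12\sum_k(p_k^2+\omega_k^2q_k^2)$, with all $\omega_k>0$ and $E>0$. The trajectories are $q_k=C_k\cos(\omega_kt+\theta_k)$. The map $D\phi^t$ and its inverse are bounded. Thus every trajectory is stable, and $\ell$ stays between positive constants. If all $C_k>0$, then $w(t)$ is comparable to the distance between $\theta$ and $\gamma(t)=-\omega t$ in the torus $\mathbb R^N/\pi\mathbb Z^N$.

In this case $\beta$ is an analogue of the strength of phase resonances of quasiperiodic Schr\"odinger operators \cite{JL}. Generic resonant phases and phases of prescribed strength are known in that setting \cite{JS,Liu}.

\begin{theorem}\label{osc}
Consider the trajectories with $w>0$ for all $t\ge0$.

(a) If all frequency ratios are rational, every solution of Eq.~(\ref{JLC}) grows at most linearly, in all three norms.

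(b) If some ratio is irrational, then for each $b\in(0,\infty]$ the set $\{\beta=b\}\subset\Sigma$ has Hausdorff dimension exactly $N$.

(c) If the frequencies are rationally independent, the set $\{\beta=\infty\}$ contains a dense $G_\delta$ subset of $\Sigma$.

(d) If all $C_k>0$, some variations have $\lambda_S=\beta$ and some have $\lambda_S=2\beta$.

(e) For almost every $\omega$ and almost every trajectory, some variation has
\[
\limsup_{t\to\infty}\frac{\ln S}{\ln t}=\frac2{N-1}.
\]
\end{theorem}

\begin{pf}
(a) Here $v$ and $\xi$ are periodic, and $w$ is bounded below. Apply Lemma~\ref{sol}.

(b) The upper bound is Theorem~\ref{size}(d). For the lower bound, put $\psi(t)=e^{-bt}$, or $\psi(t)=e^{-t^2}$ if $b=\infty$. We construct $\theta$, $\tau_0$ and $t_k\to\infty$ such that
\begin{equation}
\mathrm{dist}(\theta,\gamma(t))\ge\psi(t)\quad(t\ge\tau_0),\qquad \mathrm{dist}(\theta,\gamma(t_k))\le7\psi(t_k).\label{goal}
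\end{equation}

The curve $\gamma$ is injective. Each of its forward rays is dense in a subtorus $\mathbb H$ of dimension at least two. Fix $t_*>0$ with $\psi(t+t_*)\le\psi(t)/6$ for all $t\ge0$. Take $\tau_0$ so large that the ball in $\mathbb H$ of radius $10\psi(\tau_0)$ about $\gamma(t)$ is Euclidean, and meets $\gamma([t,t+t_*])$ in a single straight segment. By translation invariance, this condition does not depend on $t$.

Start from any closed ball $B_0\subset\mathbb H$ of radius $6\psi(\tau_0)$. Suppose that $B_k$ has radius at least $6\psi(\tau_k)$, and let $B_k'$ be the concentric ball of half that radius. Let $t_k$ be the first time $t\ge\tau_k$ at which $\mathrm{dist}(\gamma(t),B'_k)\le4\psi(t)$. Such a time exists by density. Put $r=\psi(t_k)$, and choose $z\in B_k'$ within $4r$ of $\gamma(t_k)$.

Move $z$ by $2r$ perpendicularly away from the line of the segment that starts at $\gamma(t_k)$. This is possible because $\dim\mathbb H\ge2$. Let $B_{k+1}$ be the closed ball of radius $r$ about the new point, and set $\tau_{k+1}=t_k+t_*$. Then $r\ge6\psi(\tau_{k+1})$. Every $\theta\in B_{k+1}$ is within $3r$ of $z$, so $B_{k+1}\subset B_k$. The distance from such a $\theta$ to $\gamma(t)$ is
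\begin{itemize}
\item at least $4\psi(t)-3r\ge\psi(t)$, for $\tau_k\le t<t_k$;
\item at least $r\ge\psi(t)$, for $t_k\le t\le\tau_{k+1}$;
\item at most $7r$, for $t=t_k$.
\end{itemize}
The common point of all the $B_k$ therefore satisfies Eq.~(\ref{goal}).

Now take the phases $\theta+\omega t$ with any $t>\tau_0$, and any positive amplitudes of total energy $E$. These initial conditions form an immersed manifold of dimension $1+(N-1)=N$. All of them have $w>0$ and $\beta=b$.

(c) The set of points for which $w(t)<e^{-t^2}$ at some $t>n$ is open. It contains $\bigcup_{t>n}\phi^{-t}Z$, which is dense by Kronecker's theorem. Intersect these sets over $n$. Then remove the trajectories that meet $Z$, which form a countable union of compact sets of measure zero.

(d) Consider a change of phases, $\xi_k=\alpha_kv_k$, with constants $\alpha_k$ that are not all equal. It has $\Delta E=0$ and $|x|=|\xi-cv|\le Cw$. Equations (\ref{formula}) and (\ref{bounds}) give $\lambda_S=\beta$. The value $2\beta$ occurs by Theorem~\ref{size}(c).

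(e) The upper bound is Eq.~(\ref{log}). For the lower bound we use the filling-time theorem \cite{BGW,BBB}: if $|k\cdot\omega|\ge C^{-1}|k|^{-\nu}$ for all nonzero $k\in\mathbb Z^N$, then for small $r$ every orbit segment of duration $C'r^{-\nu}$ is $r$-dense in the torus. Almost every $\omega$ satisfies this hypothesis for each $\nu>N-1$.

Hence there are times $t_n\to\infty$ with $w(t_n)\le t_n^{-1/(N-1)+o(1)}$. Since $D\phi^t$ has a bounded inverse, the proof of Theorem~\ref{size}(c) gives a variation with $|x(t_n)|\ge1/C$ along a subsequence. By Lemma~\ref{peak}, $S\ge1/(Cw(t_n)^2)$ at some time within one unit of $t_n$.
\end{pf}

Parts (b), (d) and (e) show that the dimension $N$, both bounds in Eq.~(\ref{bounds}), and the coefficient in Eq.~(\ref{log}) are optimal.

The oscillators of Refs.~\cite{CM,DGP} have equal frequencies. Part (a) proves the numerical finding of Ref.~\cite{DGP} for every $N$. It also shows that the positive exponents reported for this model in Ref.~\cite{CM} do not belong to exact solutions of Eq.~(\ref{JLC}). We note that the coupling called $K^k_j$ there should equal $\dot T\dot q^kq^j/T^2$, according to the equation from which it is derived. This vanishes for constant $T$, whereas the printed expression does not. We do not know whether this discrepancy affected the computation.

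\section{Conclusions}\label{concl}

We have compared the geodesic spread with the tangent dynamics on each tempered trajectory, for variations at fixed energy. The length of the normal spread always has the physical exponent. This needs neither an affine parameter nor a constant kinetic energy, and the estimate behind it is uniform in the number of degrees of freedom.

Nonphysical instabilities nevertheless occur in exact solutions of the JLC equation. They appear as spikes in the phase-space norm and in the ordinary length of the longitudinal spread. On a stable trajectory of a compact regular energy surface, the largest false exponents in these two norms are exactly $2\beta$ and $\beta$. They are positive if and only if the kinetic energy becomes exponentially small along a sequence of times. Such trajectories have measure zero and Hausdorff dimension at most $N$, yet they are topologically generic for oscillators with rationally independent frequencies.

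Trajectories that approach an equilibrium or a collision exponentially fast need not be tempered. The local estimates (\ref{three}) and (\ref{upper}) and Lemma~\ref{peak} still hold for them, but we have not determined their exponents.

\end{document}
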